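\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remintro}{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title[$F$--pure $\bQ_p$--rational singularities via the punctured spectrum]{Canonicity of $F$--pure $\bQ_p$--rational singularities via the punctured spectrum}
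\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baudin, Patakfalvi, R\"osler and Zdanowicz that normal, quasi--Gorenstein, $F$--pure, $\bQ_p$--rational singularities of dimension at most four are canonical. The argument is a dimension count in the cohomology of the punctured spectrum. It needs neither the minimal model program nor log resolutions, and it works over every $F$--finite field of odd characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A normal variety $X$ of characteristic $p>0$ has \emph{$\bQ_p$--rational singularities} if there is a projective resolution $\pi\colon Y\to X$ with $R^i\pi_*\bQ_p=0$ for $i>0$. This weakening of rationality comes from \cite{PZ}. Such weakenings are needed in positive characteristic, where even terminal singularities can fail to be Cohen--Macaulay \cite{Tot}.

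Gorenstein rational singularities are canonical. Gorenstein $\bQ_p$--rational ones need not be, as the cone over a supersingular elliptic curve shows. Baudin, Patakfalvi, R\"osler and Zdanowicz found that $F$--purity restores the implication in low dimension, even if $X$ is only quasi--Gorenstein \cite[Theorems B and C]{BPRZ}. They treat threefolds over $F$--finite fields with $p\neq2$. They also treat fourfolds over perfect fields with $p>5$, under a hypothesis on log resolutions of all pairs birational to $X$.

Their proof runs the minimal model program to obtain a dlt modification, and then studies its exceptional divisor. For threefolds it classifies the components and the dual complex of this divisor, using the classification of surfaces. For fourfolds it uses that dlt threefolds are Cohen--Macaulay when $p>5$. We use none of these tools, and we obtain the following statement, which contains both theorems.

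\begin{thmletter}[Theorem \ref{thm:four}]\label{thm:A}
Let $X$ be a variety of dimension at most four over an $F$--finite field of characteristic $p\neq2$. If $X$ is normal, quasi--Gorenstein, $F$--pure and $\bQ_p$--rational, then it is canonical.
\end{thmletter}

For threefolds the proof gives more.

\begin{thmletter}[Theorem \ref{thm:three}]\label{thm:B}
A threefold satisfying the hypotheses of Theorem \ref{thm:A} is Cohen--Macaulay, and hence Gorenstein.
\end{thmletter}

\begin{remintro}
\leavevmode
\begin{itemize}
\item For fourfolds, Theorem \ref{thm:A} adds the characteristics $3$ and $5$ and imperfect ground fields, and it drops the hypothesis on log resolutions. The only resolution we use is the one in the definition of $\bQ_p$--rationality.
\item Characteristic $2$ must be excluded, because of the cone over a singular Enriques surface \cite[Section 5.3]{BPRZ}.
\end{itemize}
\end{remintro}

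\subsection{Strategy of proofs}

Let $(A,\fm)$ be the strict henselization of a $d$--dimensional local ring of $X$. Let $U$ be its punctured spectrum, and put $h^i=\dim H^i_{\et}(U,\bF_p)$. There are three ingredients.

\begin{enumerate}[(i)]
\item If $U$ is Cohen--Macaulay, then local duality makes the cup product on $U$ a perfect pairing in the middle degrees (Lemma \ref{lem:duality}).
\item The scheme $U$ has no connected $\bZ_p$--cover: a Frobenius splitting bounds the ramification of such a cover, which forces it to be \'etale over the resolution. Consequently, $h^1$ independent classes of $H^2_{\et}(U,\bF_p)$ lift modulo every power of $p$ (Corollary \ref{cor:lift}).
\item If all classes of $H^{d-1}_{\fm}(A)$ lift to Witt vectors of every length, then $A$ is canonical (Proposition \ref{prop:criterion}).
\end{enumerate}

\emph{The threefold case:} By (i), $h^1$ is the rank of a skew--symmetric form, so it is even. By (ii), $h^1\leq h^2$, and $h^2\leq1$ because $H^3_{\fm}(A)$ has a one--dimensional socle. So $h^1=0$, the ring $A$ is Cohen--Macaulay, and (iii) applies.\medskip

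\emph{The fourfold case:} Now $U$ is Cohen--Macaulay by the threefold case, so $h^1=h^2$ by (i). By (ii), all classes of degree two on $U$ lift, and (iii) applies again.\medskip

Several of the ideas have earlier sources. Playing duality against a comparison of $\bF_p$-- and $\bQ_p$--cohomology is the idea of the fourfold proof in \cite{BPRZ}, where it is applied to the exceptional divisor. Step (iii) is a local form of the argument with Serre's Bockstein operators \cite{Ser} in \cite[Proposition 4.1]{PZ}; see also \cite[Section 4]{Bau26}. Its Cohen--Macaulay case over a perfect field is deduced in \cite[Section 3]{BPRZ} from \cite[Proposition 5.2.3]{Bau25}.

Step (ii) is close to the lowest degree case of Baudin's theorem that $\bQ_p$--rational varieties over perfect fields are $\bQ_p$--Cohen--Macaulay \cite[Theorem 5.1.4]{Bau25}. That theorem rests on a Witt vector version of Grauert--Riemenschneider vanishing, whereas $F$--purity allows an elementary argument. For an earlier use of Frobenius splittings to control covers of $U$, see \cite{CST}. None of these earlier results is assumed below.

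\subsection{Notation and basic definitions}\label{ss:notation}

\begin{itemize}
\item Varieties are integral, separated and essentially of finite type over an $F$--finite field of characteristic $p>0$. A resolution is a projective birational morphism from a regular variety.

\item A normal variety $X$ is \emph{quasi--Gorenstein} if $\omega_X$ is invertible. It is \emph{$F$--pure} if it locally has a \emph{splitting}, that is, an additive map $\phi\colon\cO_X\to\cO_X$ with $\phi(a^pb)=a\phi(b)$ and $\phi(1)=1$.

\item Let $X$ be normal and quasi--Gorenstein, and let $\pi\colon Y\to X$ be a resolution. If $\pi_*\omega_Y=\omega_X$ at $x$, then $K_Y-\pi^*K_X$ is effective over a neighbourhood of $x$. Regular schemes are canonical \cite[Section 2.1]{Kol}, so $X$ is then canonical at $x$.

\item The sheaves $R^i\pi_*\bQ_p$ are defined in \cite[Section 3.3]{PZ}. When $X$ is $\bQ_p$--rational, we fix a resolution $\pi\colon Y\to X$ for which they vanish in positive degrees. We only use what this says on stalks, by proper base change:
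\begin{equation}\label{eq:rational}
H^i_{\et}(Z,\bZ_p)=\varprojlim_n H^i_{\et}(Z,\bZ/p^n)\ \text{ is torsion}
\end{equation}
for all $i>0$ and all geometric fibres $Z$ of $\pi$.

\item We write $F$ for the endomorphism of $W_n\cO$ raising each coordinate to the $p$--th power, $V$ for the Verschiebung, and $\rho\colon W_n\cO\to\cO$ for the first coordinate. On $W_{n+1}\cO$ we have $p^n=V^nF^n\rho$. The sequences
\[
0\to W_n\cO\xrightarrow{V}W_{n+1}\cO\xrightarrow{\rho}\cO\to0,
\qquad
0\to\bZ/p^n\to W_n\cO\xrightarrow{F-1}W_n\cO\to0
\]
are exact, the second one (Artin--Schreier--Witt) in the \'etale topology. On $F$--finite Noetherian schemes, $W_n$ preserves Noetherianity and properness, and it commutes with \'etale base change \cite[Appendix]{LZ}.

\item A \emph{Frobenius action} on a $W_nA$--module $M$ is an additive map $F\colon M\to M$ with $F(am)=F(a)F(m)$. Its group of fixed elements is $M^F$.

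\item A \emph{strict local ring} of a normal variety $X$ is the strict henselization $(A,\fm,k)$ of some $\cO_{X,x}$. We write $\bar x$ for the corresponding geometric point, and
\[
d=\dim A,\qquad U=\Spec A\setminus\{\fm\},\qquad h^i=\dim_{\bF_p}H^i_{\et}(U,\bF_p).
\]
Then $H^i(U,W_n\cO_U)=H^{i+1}_{\fm}(W_nA)$ for $i\geq1$. As $\cO_{X,x}\to A$ is ind--\'etale, $A$ is an $F$--finite Noetherian normal domain. Splittings and dualizing complexes pull back to $A$, and a resolution $Y\to X$ pulls back to a proper birational morphism $Y_A\to\Spec A$ with $Y_A$ regular and integral.

\item We use local duality in the following form \cite[Chapter V]{Har}. Let $D$ be the dualizing complex of $A$, shifted so that its lowest cohomology is $H^0(D)=\omega_A$. Then $H^j_{\fm}(D)=0$ for $j\neq d$, and $I=H^d_{\fm}(D)$ is an injective hull of $k$. For a bounded complex $C$ with finitely generated cohomology, functoriality of $H^j_{\fm}$ gives an isomorphism
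\begin{equation}\label{eq:LD}
H^j_{\fm}(C)\xrightarrow{\ \sim\ }\Hom_A\big(\Hom(C,D[d-j]),I\big).
\end{equation}
\end{itemize}

\section{Preliminaries}

\subsection{Frobenius actions and $\bQ_p$--rationality}

The first lemma is classical; compare \cite[Expos\'e XXII, \S1]{SGA7}.

\begin{lemma}\label{lem:fixed}
Let $A$ be a strict local ring, and let $M$ be a finitely generated $W_nA$--module with a Frobenius action.
\begin{enumerate}[(a)]
\item The map $F-1$ is surjective on $M$. Hence $M\mapsto M^F$ is exact on such modules.
\item If $M$ is a $k$--vector space spanned by $F(M)$, then $M^F\otimes_{\bF_p}k=M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Filtering $M$ by the powers of the nilpotent ideal $\ker\rho$, we reduce to $n=1$. Lifting $F$ along a surjection $A^r\to M$, we reduce to $M=A^r$. Then $F-1$ has the form $t\mapsto Pt^{(p)}-t$ for a matrix $P$. This is an \'etale endomorphism of $\mathbb{G}_{a,A}^r$, and it is surjective because the fibres of this group scheme are connected. As $A$ is strictly henselian, it is surjective on $A$--points. Exactness follows from the snake lemma.

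(b) Here $P\in\mathrm{GL}_r(k)$, so the equations $t^{(p)}=P^{-1}t$ define an \'etale $k$--scheme of degree $p^r$. Thus $\dim_{\bF_p}M^F=r$. Fixed vectors that are independent over $\bF_p$ are independent over $k$: otherwise, apply $F-1$ to a shortest relation with one coefficient equal to $1$.
\end{proof}

Over perfect fields, the next lemma is a known reformulation of $\bQ_p$--rationality (see \cite[Remark 2.16]{BBP}). We prove it in our setting.

\begin{lemma}\label{lem:uniform}
Let $X$ be a $\bQ_p$--rational variety. There is an integer $c\geq1$ such that for all $n\geq1$:
\begin{enumerate}[(a)]
\item $p^c$ kills $R^i\pi_*\bZ/p^n$ for all $i>0$;
\item for some $e$ depending on $n$, the map $p^cF^e$ kills $R^i\pi_*W_n\cO_Y$ for all $i>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only finitely many $i$ are relevant.

(a) As $\pi$ is proper, the sheaves $R^i\pi_*\bZ/p^n$ are constructible, so their subsheaves satisfy the ascending chain condition \cite[XIV.1.1 and IX.2]{SGA4}. In particular the groups in \eqref{eq:rational} are finitely generated over $\bZ_p$ \cite[Lemma V.1.11]{Mil}, hence finite. So $\cG^i=R^i\pi_*(\bQ_p/\bZ_p)$ has finite stalks for $i>0$, while $\cG^0$ is divisible. Consider the exact sequences
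\[
0\to\cG^{i-1}/p^n\to R^i\pi_*\bZ/p^n\to\cG^i[p^n]\to0.
\]
They show that $\cG^i/p$ embeds in $R^{i+1}\pi_*\bF_p$. The images of the $\cG^i[p^a]$ form an ascending chain exhausting $\cG^i/p$, so $\cG^i=\cG^i[p^a]+p\cG^i$ for some $a\geq1$. Then $p^a\cG^i$ is divisible. For $i>0$ it also has finite stalks, so it is zero. By the same sequences, $c=2a$ works.

(b) Let $\cM=R^i\pi_*W_n\cO_Y$, a coherent $W_n\cO_X$--module. The Artin--Schreier--Witt sequence and Lemma \ref{lem:fixed}(a) give $\cM_{\bar x}^F=(R^i\pi_*\bZ/p^n)_{\bar x}$ at every geometric point. By exactness of fixed elements,
\[
(p^c\cM_{\bar x})^F=p^c(\cM_{\bar x}^F)=0.
\]
Let $\cN_e$ be the submodule generated by $F^e(p^c\cM)$. The supports of the $\cN_e$ decrease, so they stabilize. Suppose that the stable support is not empty, and let $x$ be one of its generic points. For large $e$ the modules $\cN_{e,\bar x}$ are non--zero of finite length. They therefore stabilize to a module $N\neq0$ generated by $F(N)$. By Lemma \ref{lem:fixed}, the space $N\otimes k$ has a non--zero fixed vector, and this vector lifts to $N^F$. But $N^F\subseteq(p^c\cM_{\bar x})^F=0$. So $\cN_e=0$ for large $e$.
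\end{proof}

\subsection{Duality on the punctured spectrum}

The next lemma combines local duality with standard properties of $F$--pure rings. The argument that the image of Frobenius spans local cohomology is a known one; compare \cite{SW,Ma}.

\begin{lemma}\label{lem:duality}
Let $A$ be a strict local ring of a normal, quasi--Gorenstein, $F$--pure variety. Assume that $d\geq3$ and that $U$ is Cohen--Macaulay. Let $1\leq i\leq d-2$.
\begin{enumerate}[(a)]
\item The module $H^i(U,\cO_U)$ is a finite--dimensional $k$--vector space, and the cup product gives a perfect pairing
\[
H^i(U,\cO_U)\times H^{d-1-i}(U,\cO_U)\to\operatorname{socle}H^{d-1}(U,\cO_U)\cong k.
\]
\item The natural map $H^i_{\et}(U,\bF_p)\otimes_{\bF_p}k\to H^i(U,\cO_U)$ is an isomorphism.
\item We have $h^{d-1}\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix an isomorphism $\omega_A\cong A$. As $U$ is Cohen--Macaulay, $D|_U=\cO_U$. As $A$ has depth at least two, \eqref{eq:LD} gives $H^{d-1}(D)=H^d(D)=0$. The long exact sequence for the local cohomology of $D$ therefore gives
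\[
H^i(U,\cO_U)=H^i(D),\qquad H^{d-1}(U,\cO_U)=I.
\]
In particular $H=H^i(U,\cO_U)$ is finitely generated and supported at $\fm$, so it has finite length. A class $\alpha\in H$ is a morphism $A\to D[i]$, whose restriction to $U$ acts on cohomology as the cup product with $\alpha$. Hence \eqref{eq:LD}, for $C=A$ and $j=d-i$, says that the cup product identifies $H^{d-1-i}(U,\cO_U)$ with $\Hom_A(H,I)$.

It remains to see that $\fm H=0$. A splitting $\phi$ acts on $H$ as a left inverse of $F$, so $F$ is injective on $H$. Since $F^e(\fm H)\subseteq\fm^{p^e}H=0$ for large $e$, we are done.

(b) The modules $H^j(U,\cO_U)$ with $j\leq d-2$ are finitely generated, including $H^0(U,\cO_U)=A$. So the Artin--Schreier sequence and Lemma \ref{lem:fixed}(a) give
\begin{equation}\label{eq:AS}
H^j_{\et}(U,\bF_p)=H^j(U,\cO_U)^F\qquad\text{for }j\leq d-1.
\end{equation}
By Lemma \ref{lem:fixed}(b), it suffices to show that $F(H)$ spans $H$. The spans of the $F^e(H)$ decrease, so $F^e(H)$ and $F^{e+1}(H)$ have the same span for some $e$. Given $\alpha\in H$, write $F^e\alpha=\sum a_jF^{e+1}\alpha_j$ with $a_j\in A$. Applying $\phi^e$ gives $\alpha=\sum\phi^e(a_j)F\alpha_j$.

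(c) Let $\alpha\in I=H^{d-1}(U,\cO_U)$ be fixed by $F$, and let $a\in\fm$. Then $F^e(a\alpha)=a^{p^e}\alpha=0$ for large $e$. As $F$ is injective on $I$ as well, $a\alpha=0$. So $I^F$ lies in the socle of $I$, which is a line over $k$. If $\alpha\neq0$ and $\lambda\alpha$ are both fixed, then $\lambda^p=\lambda$. We conclude by \eqref{eq:AS}.
\end{proof}

\subsection{$\bZ_p$--covers of the punctured spectrum}

Let $K_\infty/K_0$ be a Galois extension of fields of characteristic $p$ with group $\bZ_p$. Fix a topological generator $\sigma$, put $\sigma_n=\sigma^{p^n}$, and let $K_n$ be the fixed field of $\sigma_n$. The Artin--Schreier generators
\[
T_n=\{y\in K_{n+1}\mid\sigma_ny=y+1\}
\]
form an additive coset of $K_n$. We show that in a ramified tower their poles must grow. This is a weak form of estimates going back to Tate \cite{Tat} and, for imperfect residue fields, to Hyodo \cite{Hyo}.

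\begin{lemma}\label{lem:tower}
Assume that $p\neq2$. Let $v$ be a real valuation of $K_\infty$ which is discrete on $K_0$. Suppose that there are elements $y_n\in T_n$, for all $n\geq0$, such that the values $v(y_n)$ are bounded below. Then $K_\infty/K_0$ is unramified at $v$.
\end{lemma}

\begin{proof}
If the decomposition group of $v$ is trivial, there is nothing to prove. Otherwise its fixed field is some $K_m$, and $K_m/K_0$ is unramified at $v$. Replacing $K_0$ by $K_m$, we may assume that $\sigma$ preserves $v$. Then $v\leq0$ on $T_n$, because $\sigma_ny-y=1$. Since $v$ is discrete on $K_{n+1}$, it attains a maximum $\mu_n\leq0$ on $T_n$. We claim that
\begin{equation}\label{eq:growth}
\mu_{n+1}\leq(p-1)\mu_n.
\end{equation}

Choose $y\in T_n$ with $v(y)=\mu_n$. We first check that
\begin{equation}\label{eq:orth}
v\Big(\sum_{j=0}^{p-1}a_jy^j\Big)=\min_jv(a_jy^j)\qquad\text{for all }a_j\in K_n.
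\end{equation}
The ramification index and the residue degree of $K_{n+1}/K_n$ divide $p$. If $v(y)\notin v(K_n^\times)$, the non--zero terms of the sum therefore have distinct values. Otherwise, choose $b\in K_n$ with $v(b)=v(y)$. The residue of $y/b$ is not that of any $a\in K_n$, since $y-ab\in T_n$ would then have larger value than $y$. So this residue has degree $p$ over the residue field of $K_n$, and its powers of exponent less than $p$ are linearly independent. In both cases \eqref{eq:orth} follows.

Now take any $y'\in T_{n+1}$, and put $z=(\sigma_n-1)y'$. Then $z$ is fixed by $\sigma_{n+1}$, so $z=\sum_{j<p}a_jy^j$ with $a_j\in K_n$. In characteristic $p$ we have $\sigma_{n+1}-1=(\sigma_n-1)^p$, so
\[
1=(\sigma_n-1)^py'=(\sigma_n-1)^{p-1}z=(p-1)!\,a_{p-1}=-a_{p-1}.
\]
By \eqref{eq:orth}, we get $v(y')\leq v(z)\leq(p-1)v(y)$. This proves \eqref{eq:growth}.

The $\mu_n$ are bounded below and $p-1\geq2$, so $\mu_n=0$ for all $n$. Thus $K_{n+1}$ is generated over $K_n$ by a root of $t^p-t-a$ with $a\in K_n$ and $v(a)\geq0$. Such an extension is unramified.
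\end{proof}

\begin{proposition}\label{prop:noZp}
Assume that $p\neq2$. Let $A$ be a strict local ring of dimension at least two of a normal, $F$--pure, $\bQ_p$--rational variety. Then there is no continuous surjection $\pi_1^{\et}(U)\to\bZ_p$.
\end{proposition}

\begin{proof}
Suppose that there is one. It gives a tower of connected \'etale $\bZ/p^n$--covers $g_n\colon U_n\to U$, whose function fields $K_n$ form a tower as above. The ring $B_n=H^0(U_n,\cO_{U_n})$ is integral over $A$, because the characteristic polynomials of its elements have coefficients in $H^0(U,\cO_U)=A$. Since $g_n$ is \'etale, $F_*\cO_{U_n}=g_n^*F_*\cO_U$. So a splitting $\phi$ of $A$ pulls back to a splitting of $U_n$ which commutes with $\sigma$. We denote it by $\phi$ too.

Fix $0\neq f\in\fm$. Over the affine open set $\{f\neq0\}$, the $\bZ/p$--torsor $U_{n+1}\to U_n$ is given by an Artin--Schreier equation. So there is an element $y\in T_n\cap B_{n+1}[1/f]$. Choose $e$ with $f^{p^e}y\in B_{n+1}$, and put $y_n=\phi^e(y)$. Then
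\[
\sigma_ny_n=\phi^e(y+1)=y_n+1,\qquad fy_n=\phi^e(f^{p^e}y)\in B_{n+1}.
\]
Hence $y_n\in T_n$, and $v(y_n)\geq-v(f)$ for every valuation $v$ of $K_\infty$ which is non--negative on $A$. This bound does not depend on $n$.

By Lemma \ref{lem:tower}, each $K_n/K_0$ is unramified along every prime divisor of the regular scheme $Y_A$. By purity of the branch locus \cite[Tag 0BMB]{Sta}, the normalization of $Y_A$ in $K_n$ is then \'etale over $Y_A$. It defines an element of order $p^n$ in $H^1_{\et}(Y_A,\bZ/p^n)=(R^1\pi_*\bZ/p^n)_{\bar x}$. For $n>c$, this contradicts Lemma \ref{lem:uniform}(a).
\end{proof}

\begin{corollary}\label{cor:lift}
In the setting of Proposition \ref{prop:noZp}, assume that $h^1$ is finite. Then $H^2_{\et}(U,\bF_p)$ has a subspace of dimension $h^1$ whose elements lift to $H^2_{\et}(U,\bZ/p^n)$ for every $n$.
\end{corollary}

\begin{proof}
The maximal abelian pro--$p$ quotient of $\pi_1^{\et}(U)$ is a $\bZ_p$--module generated by $h^1$ elements. It is finite by Proposition \ref{prop:noZp}. So its dual $G=H^1_{\et}(U,\bQ_p/\bZ_p)$ is finite, and
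\[
\dim G/pG=\dim G[p]=h^1.
\]
Let $\partial_n\colon G\to H^2_{\et}(U,\bZ/p^n)$ be the boundary map of the sequence
\[
0\to\bZ/p^n\to\bQ_p/\bZ_p\xrightarrow{p^n}\bQ_p/\bZ_p\to0.
\]
The map $\partial_1$ has kernel $pG$, and it is the reduction of $\partial_n$ modulo $p$. Its image is the required subspace.
\end{proof}

\section{A lifting criterion and the case of surfaces}

In this section the dimension and the prime $p$ are arbitrary.

\begin{proposition}\label{prop:criterion}
Let $X$ be a normal, quasi--Gorenstein, $F$--pure, $\bQ_p$--rational variety, and let $A$ be its strict local ring at a point $x$ of codimension $d\geq2$. If
\[
\rho\colon H^{d-1}_{\fm}(W_nA)\to H^{d-1}_{\fm}(A)
\]
is surjective for all $n$, then $X$ is canonical at $x$.
\end{proposition}

\begin{proof}
Let $E$ be the closed fibre of $Y_A\to\Spec A$. Pullback gives a commutative diagram with exact rows
\[
\begin{tikzcd}[column sep=small]
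0\arrow[r] & H^d_{\fm}(W_nA)\arrow[r,"V"]\arrow[d,"u_n"] & H^d_{\fm}(W_{n+1}A)\arrow[r,"\rho"]\arrow[d,"u_{n+1}"] & H^d_{\fm}(A)\arrow[r]\arrow[d,"u_1"] & 0\\
 & H^d_E(W_n\cO_{Y_A})\arrow[r,"V"] & H^d_E(W_{n+1}\cO_{Y_A})\arrow[r,"\rho"] & H^d_E(\cO_{Y_A}). &
\end{tikzcd}
\]
The top row is exact on the left by hypothesis, and on the right because $H^{d+1}_{\fm}$ vanishes.

By Grothendieck duality and \eqref{eq:LD}, the map $u_1$ is obtained by applying $\Hom_A(-,I)$ to the inclusion $H^0(Y_A,\omega_{Y_A})\subseteq\omega_A$. So $u_1$ is surjective. If it is also injective, then $\pi_*\omega_Y=\omega_X$ at $x$, and $X$ is canonical at $x$. We prove injectivity using two observations.

First, \emph{every $\eta\in\ker u_1$ lifts to $\ker u_{n+1}$}. Indeed, the diagram shows by induction that all $u_n$ are surjective. If $\eta'$ is any lift of $\eta$, we can therefore write $u_{n+1}(\eta')=Vu_n(\zeta)$ for some $\zeta$. Then $\eta'-V\zeta$ is a lift in $\ker u_{n+1}$.

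Second, \emph{$p^{cd}F^{ed}$ kills $\ker u_{n+1}$}, where $c$ and $e$ are given by Lemma \ref{lem:uniform}(b) for Witt vectors of length $n+1$. Indeed, $\pi_*W_{n+1}\cO_Y=W_{n+1}\cO_X$ by normality, so $u_{n+1}$ is an edge map of the spectral sequence
\[
H^a_{\fm}(R^b\pi_*W_{n+1}\cO_{Y_A})\Longrightarrow H^{a+b}_E(W_{n+1}\cO_{Y_A}).
\]
Its kernel thus has an $F$--stable filtration with at most $d$ graded pieces, which are subquotients of terms with $b>0$. Each piece is killed by $p^cF^e$.

Since $c$ does not depend on $n$, we may take $n=cd$. Let $\eta\in\ker u_1$, and let $\tilde\eta\in\ker u_{n+1}$ be a lift. Using $p^n=V^nF^n\rho$, we find
\[
0=p^nF^{ed}\tilde\eta=V^nF^{n+ed}\eta.
\]
Each $V$ here is injective by the top row of the diagram, and $F$ is injective on $H^d_{\fm}(A)$ by $F$--purity. So $\eta=0$.
\end{proof}

\begin{corollary}\label{cor:CM}
A normal, quasi--Gorenstein, $F$--pure, $\bQ_p$--rational variety is canonical at each of its Cohen--Macaulay points. In particular, it is canonical in codimension two.
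\end{corollary}

\begin{proof}
Points of codimension at most one are regular. At the other Cohen--Macaulay points we have $H^{d-1}_{\fm}(A)=0$, so Proposition \ref{prop:criterion} applies.
\end{proof}

\section{The case of threefolds}

\begin{thm}[Theorem \ref{thm:B}]\label{thm:three}
Assume that $p\neq2$. A normal, quasi--Gorenstein, $F$--pure, $\bQ_p$--rational variety is Cohen--Macaulay and canonical at every point of codimension at most three.
\end{thm}

\begin{proof}
By normality and Corollary \ref{cor:CM}, it suffices to show that a strict local ring $A$ of dimension three is Cohen--Macaulay. The scheme $U$ is normal of dimension two, so it is Cohen--Macaulay and Lemma \ref{lem:duality} applies.

By parts (a) and (b) of that lemma, the $k$--vector space $H^1(U,\cO_U)$ has dimension $h^1$, and the cup product is a non--degenerate form on it. This form is skew--symmetric and $p\neq2$, so $h^1$ is even. On the other hand, Corollary \ref{cor:lift} and Lemma \ref{lem:duality}(c) give
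\[
h^1\leq h^2\leq1.
\]
Hence $h^1=0$, and so $H^2_{\fm}(A)=H^1(U,\cO_U)=0$. As $A$ is normal, it has depth three.
\end{proof}

\section{The case of fourfolds}

\begin{thm}[Theorem \ref{thm:A}]\label{thm:four}
Assume that $p\neq2$. A normal, quasi--Gorenstein, $F$--pure, $\bQ_p$--rational variety is canonical at every point of codimension at most four.
\end{thm}

\begin{proof}
By Theorem \ref{thm:three}, we only have to consider a strict local ring $A$ of dimension four, and its punctured spectrum $U$ is Cohen--Macaulay. By Lemma \ref{lem:duality}, the spaces $H^1(U,\cO_U)$ and $H^2(U,\cO_U)$ are dual to each other, of finite dimensions $h^1$ and $h^2$. So $h^1=h^2$. By Corollary \ref{cor:lift}, the top arrow of the commutative square
\[
\begin{tikzcd}
{H^2_{\et}(U,\bZ/p^n)}\arrow[r]\arrow[d] & {H^2_{\et}(U,\bF_p)}\arrow[d]\\
{H^2(U,W_n\cO_U)}\arrow[r,"\rho"] & {H^2(U,\cO_U)}
\end{tikzcd}
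\]
is then surjective for every $n$. The image of the right arrow generates $H^2(U,\cO_U)$ by Lemma \ref{lem:duality}(b). Since $\rho$ is $W_nA$--linear, it is surjective. But $\rho$ is the map $H^3_{\fm}(W_nA)\to H^3_{\fm}(A)$, so Proposition \ref{prop:criterion} finishes the proof.
\end{proof}

\end{document}
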